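\documentclass[twoside]{amsart}
\usepackage{amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{problem*}{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}

\begin{document}

\title[Approximation of strongly irreducible $\Z^2$ actions]
{Strongly irreducible $\Z^2$ actions are limits of strongly irreducible
shifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every strongly irreducible $\Z^2$-action on the Cantor set
is a limit of strongly irreducible shifts of finite type. This answers a
question of Hochman in dimension two. For subshifts, the approximation
can also be made in entropy. The same construction determines which
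$\Z^2$ shifts of finite type carry a stationary finitely dependent
process: they are exactly those containing a strongly irreducible
subshift. On a strongly irreducible $\Z^2$ shift of finite type, the
finitely dependent measures are dense among all invariant measures.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sH(d)$ be the Polish space of $\Z^d$-actions by homeomorphisms of
the Cantor set $K$. Kechris and Rosendal \cite{KR} found a residual
isomorphism class in $\sH(1)$, and Hochman \cite{H12} proved that there is
none when $d\geq2$. His method rests on two facts: shifts of finite type
(SFTs) are dense in $\sH(d)$, and factoring into a given SFT is an open
condition. The method has since been extended to many other groups
\cite{Do,DMT,CV}.

Density of the SFTs says little about a particular action unless its
dynamical properties can be retained in the approximation. Minimality
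cannot be retained: for $d\geq2$ there are minimal actions that are not
limits of minimal SFTs \cite{H12}. At the end of that paper Hochman asked
the corresponding question for strong irreducibility.

A nonempty subshift $S\subseteq\Sigma^{\Z^d}$ is \emph{strongly
irreducible} (SI) \emph{with gap} $g$ if, whenever $E,F\subseteq\Z^d$ are
at distance greater than $g$ and $x,y\in S$, some $z\in S$ agrees with $x$
on $E$ and with $y$ on $F$. This standard property passes to symbolic
factors. We call an action in $\sH(d)$ strongly irreducible if its coding
by every clopen partition is an SI subshift. The question is whether every
SI action can be approximated by SI SFTs. We answer it in the plane.

\begin{thm}\label{thm:actions}
Every strongly irreducible action in $\sH(2)$ is a limit of actions
conjugate to strongly irreducible shifts of finite type.
\end{thm}

No finiteness or computability is assumed of the action. The theorem
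follows from a more precise symbolic statement, in which $h$ denotes
topological entropy.

\begin{thm}\label{thm:symbolic}
Let $S$ be an SI $\Z^2$-subshift, let $Y$ be an SFT containing $S$, and
let $n\geq1$ and $\varepsilon>0$. There are an SI SFT $Z$ and a sliding
block code $\pi:Z\to Y$ such that $\pi(Z)$ and $S$ have the same
$n\times n$ patterns, and
\[
h(S)-\varepsilon<h(\pi(Z))\leq h(Z)<h(S)+\varepsilon .
\]
\end{thm}

Hochman suggested that a counterexample might come from an SFT that has no
computable points but contains an SI subshift. In the plane this cannot
happen. Lightwood \cite{Li} showed that SI $\Z^2$ SFTs have dense periodic
points, and periodic points also exist in any $\Z^2$ SFT that merely
contains an SI subshift; see \cite{Sa}. This disposes of one obstruction,
but it does not produce an SI SFT. Nor can one expect to find the
approximants inside $S$, since Hochman has constructed SI
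$\Z^2$-subshifts with no periodic points \cite{H25}.

The usual approximations from outside fail as well. Let $S$ consist of the
discrete gradients of all functions $\Z^2\to\{0,1\}$. It is a factor of a
full shift, so it is SI. Any SFT containing $S$ contains both the zero
gradient and, for large $m$, the gradient of
$(a,b)\mapsto\lfloor a/m\rfloor$. Long horizontal segments of these two
points cannot occur a bounded distance apart in a bounded gradient field.
Thus no sufficiently small SFT containing $S$ is SI.

Our second result concerns probability. A measure on $\Sigma^{\Z^d}$ is
\emph{finitely dependent} if there is an $r$ such that the coordinates in
any two sets at distance greater than $r$ are independent. Holroyd and
Liggett \cite{HL} constructed stationary finitely dependent proper
$4$-colorings of $\Z^d$, while for $d\geq2$ there are no such
$3$-colorings \cite{HSW}. Chandgotia and Thorat \cite{CT} study which
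subshifts carry processes of this kind. The support of such a process is
SI, and they use this to derive cohomological obstructions. For SFTs in
the plane, this elementary necessary condition turns out to be sufficient.

\begin{thm}\label{thm:FD}
For a $\Z^2$ SFT $Y$ the following are equivalent:
\begin{enumerate}
\item $Y$ contains an SI subshift;
\item $Y$ contains a factor of an SI SFT;
\item $Y$ carries a stationary finitely dependent probability measure.
\end{enumerate}
Moreover, every invariant probability measure supported on an SI subshift
of $Y$ is a weak-$*$ limit of stationary finitely dependent measures on
$Y$.
\end{thm}

In particular, stationary finitely dependent measures are dense among the
invariant measures of every SI $\Z^2$ SFT.

The difficulty in all three theorems is illustrated by the gradient
example. Pieces of points of $S$ can be pasted together in $Y$, but after
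repeated pasting the result may lose the ability to be glued to anything.
We look for local rules that prevent this. When two patterns from $S$ are
glued along a thin seam, a cross-section of the seam takes finitely many
values. Two extremal choices give a fixed piece of seam, a \emph{gate},
that transmits only a label in $\{1,\ldots,k\}$. We arrange gates along the
edges of a flexible planar graph. Their labels behave like a flat
connection, and every locally consistent labeling is realized by an actual
point of $S$. The gluing property of $S$ can then be transferred to the
labelings.

Invariants carried by paths in $\Z^2$-shifts go back to Geller and Propp
\cite{GP} and Schmidt \cite{Sc}. Our second extremal choice is modelled on
the magic words of one-dimensional coding theory \cite[\S9.1]{LM} and on
the class degree of Allahbakhshi and Quas \cite{AQ}. The only external
result used in the proofs is a coloring theorem from \cite{HL}, which is
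needed for theorem \ref{thm:FD}. The argument depends on seams having
bounded cross-sections, and it leaves the case $d\geq3$ open.

Section \ref{sec:gates} constructs the gates. In section
\ref{sec:approx} we build $Z$ and prove theorems \ref{thm:actions} and
\ref{thm:symbolic}. Theorem \ref{thm:FD} is proved in section
\ref{sec:FD}, and section \ref{sec:problems} lists what remains open.

\section{Gates}\label{sec:gates}

\subsection{Conventions}\label{sub:conventions}

Distances are measured in the supremum norm. Until the end of section
\ref{sec:FD}, $Y\subseteq\Sigma^{\Z^2}$ is a nearest-neighbor SFT and
$S\subseteq Y$ is SI with gap $g\geq1$. We assume that every symbol of
$\Sigma$ occurs in $S$.

This involves no loss of generality. Given $S\subseteq Y$ as in the
introduction, pass to the $r\times r$ block presentation of $S$, and
replace $Y$ by the SFT whose allowed adjacent pairs are those occurring in
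this presentation. For large $r$ the new SFT is conjugate to a subshift of
the old one. Its entropy is at most $r^{-2}$ times the logarithm of the
number of $r\times r$ patterns of $S$, and so tends to $h(S)$.

A pattern is \emph{admissible} if all its adjacent pairs are allowed in
$Y$. It is an \emph{$S$-pattern} if it is the restriction of a point of
$S$. By induction and compactness, $S$-patterns whose domains are pairwise
at distance greater than $g$ have a common extension in $S$. Rectangles
have integer corners and sides parallel to the axes. The boundary of a
rectangle consists of its outermost rows and columns.

\subsection{Conditions and ports}

For $E\subseteq\Z^2$, let $E\up$ consist of the sites of $E$ and all sites
directly above them. Define $E\dn$ similarly. Write $E\succ F$ if $E\up$
and $F\dn$ are at distance greater than $g$. This holds, in particular,
if the horizontal projections of $E$ and $F$ are more than $g$ apart.

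A \emph{condition} is a pair of $S$-patterns with domains $E\succ F$,
called its upper and lower halves. A \emph{solution} is a point of $S$
extending both halves. Every condition has a solution. One condition
\emph{extends} another if its upper and lower halves extend the
corresponding halves of the other.

Let $D=\{0\}\times\{1,\ldots,g\}$. The \emph{value} of a pattern at $u$ is
its restriction to the \emph{window} $D+u$, regarded as an element of
$\Sigma^D$. Among the finite conditions with $(0,g+1)\in E$ and
$(0,0)\in F$, fix one, $c_0$, whose solutions take the fewest values at
$0$. Let $H\subseteq\Sigma^D$ be this set of values. We say that $u$ is a
\emph{port} of a condition $c$ if $c$ extends the translate of $c_0$ by
$u$.

\begin{lem}\label{lem:exchange}
If $u$ is a port of a condition $c$, then the set of values at $u$ of the
solutions of $c$ is exactly $H$.
\end{lem}

\begin{proof}
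The set is contained in $H$ because $c$ extends a translate of $c_0$. For
finite $c$, equality follows from the choice of $c_0$. For infinite $c$,
apply this to its finite restrictions and use compactness.
\end{proof}

\subsection{Spans}

\begin{defn}
A \emph{span} $\sigma$ consists of a finite condition $c$ with domains
$E\succ F$, a rectangle $R$, and two ports $u,u'$ of $c$, subject to the
following requirements. The windows $D+u$ and $D+u'$ lie in the left and
right sides of $R$, respectively, and contain no corner. Of the two
remaining arcs of the boundary of $R$, the upper lies in $E$ and the lower
in $F$.

A \emph{filling} of $\sigma$ is an admissible pattern on $R$ that agrees
with $c$ on these two arcs and whose values at $u,u'$ belong to $H$. The
\emph{relation} $\rho(\sigma)\subseteq H\times H$ is the set of pairs of
values of fillings.
\end{defn}

A filling need not be an $S$-pattern, and it need not agree with $c$ in
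the interior of $R$. Call a relation on $H$ \emph{total} if both of its
coordinate projections are onto. Solutions of $c$ restrict to fillings, so
$\rho(\sigma)$ is total by lemma \ref{lem:exchange}. We compose relations
from left to right.

Suppose that a finite condition has ports $u,u'$, with $u$ in a column to
the left of $u'$, and let $z$ be a solution. We can \emph{complete} the
condition to a span, as follows. For large $T$, let $R$ be bounded by the
columns of $u,u'$ and the rows $\pm T$. Add to $E$ the top row of $R$ and
the sites of $E\up$ of height at most $T$. Enlarge $F$ symmetrically, and
take all the new symbols from $z$. Applying this to two distant translates
of $c_0$ shows that spans exist.

\begin{lem}\label{lem:concat}
Let $\sigma_1,\sigma_2$ be spans and let $s,s'\in H$. There are a total
relation $\tau$ containing $(s,s')$ and a span $\sigma$ with
$\rho(\sigma)\supseteq\rho(\sigma_1)\,\tau\,\rho(\sigma_2)$.
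\end{lem}

\begin{proof}
Translate $\sigma_2$ far to the right of $\sigma_1$. By lemma
\ref{lem:exchange} and strong irreducibility, their conditions have a
common solution $z$ with value $s$ at the right port of $\sigma_1$ and
value $s'$ at the left port of $\sigma_2$. The union of the two conditions
is therefore a condition. Complete it using $z$ and the two outer ports,
obtaining $\sigma$.

The columns of the inner ports divide the rectangle of $\sigma$ into three
rectangles, each forming a span with the completed condition. Let $\tau$
be the relation of the middle one. It contains $(s,s')$, as witnessed by
$z$. A filling of $\sigma_1$ extends to a filling of the first rectangle
by using $z$ above and below it, and similarly for $\sigma_2$ and the
third. Fillings of the three rectangles with matching values at the inner
ports combine into a filling of $\sigma$.
\end{proof}

\subsection{Relations of least rank}

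Let $\sR$ be the set of total relations that are contained in the relation
of some span. By lemma \ref{lem:concat},
\begin{equation}\label{eq:star}
\parbox{0.8\textwidth}{for all $\rho_1,\rho_2\in\sR$ and $s,s'\in H$ there
is a total relation $\tau\ni(s,s')$ such that $\rho_1\tau\rho_2\in\sR$.}
\end{equation}
Say that $C\subseteq H$ \emph{absorbs} $\rho$ if every $s\in H$ satisfies
$(s,c)\in\rho$ for some $c\in C$. Let $r(\rho)$ be the least size of an
absorbing set. The value of $r$ on a product of total relations is at most
its value on any factor. Put $k=\min\{r(\rho):\rho\in\sR\}$. By the
\emph{components} of a relation we mean those of the bipartite graph that
it defines on two copies of $H$.

\begin{lem}\label{lem:rank}
Suppose that $\rho\in\sR$ is absorbed by a set $C$ of size $k$. Then each
$s\in H$ is related to exactly one element of $C$, and $\rho$ has exactly
$k$ components. The same assertions hold, with the same $k$, for the
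inverses of the relations in $\sR$.
\end{lem}

\begin{proof}
Write $C=\{c_1,\ldots,c_k\}$ and suppose that $s$ is related to both $c_1$
and $c_2$. Choose $\tau\ni(c_1,s)$ with $\rho\tau\rho\in\sR$. For each
$i\geq2$ choose $c_i'\in C$ with $(c_i,c_i')\in\tau\rho$, and let
$C'=\{c_2',\ldots,c_k'\}$. If $C'$ contains $c_1$ or $c_2$, it absorbs
$\rho\tau\rho$. Otherwise $C'\cup\{c_1\}$ absorbs $\rho\tau\rho$ and is a
proper subset of $C$. Both cases contradict the definition of $k$. This
proves the first assertion.

Now take any total $\tau$ with $\rho\tau\rho\in\sR$, and choose
$f:C\to C$ with $(c,f(c))\in\tau\rho$ for every $c$. The set $f(C)$
absorbs $\rho\tau\rho$, so $f$ is a bijection. Suppose that
$(s,c),(s',c')\in\rho$, where $c,c'\in C$, and that $s,s'$ have a common
neighbor $t$ under $\rho$. Choose $c''\in C$ with $(t,c'')\in\tau\rho$.
The first assertion, applied to $\rho\tau\rho$, gives
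$f(c)=c''=f(c')$. Hence $c=c'$. The $k$ sets $\rho^{-1}(c)$, $c\in C$,
therefore partition $H$ and have disjoint images under $\rho$. Together
with these images they form the components.

Property \eqref{eq:star} also holds for the family of inverses, so the
same argument applies with $k'=\min\{r(\rho^{-1}):\rho\in\sR\}$. Applying
\eqref{eq:star} to two minimizers gives $\rho\in\sR$ with $r(\rho)=k$ and
$r(\rho^{-1})=k'$. Counting its components shows that $k=k'$.
\end{proof}

\begin{prop}\label{pro:gate}
There are partitions $(A_i)_{i=1}^k$ and $(B_i)_{i=1}^k$ of $H$ into
nonempty sets, and a span whose relation is
$\bigcup_{i=1}^k A_i\times B_i$.
\end{prop}

\begin{proof}
Among the $\rho\in\sR$ with $r(\rho)=r(\rho^{-1})=k$, choose one with the
largest number of complete bipartite components. Let $A_i$ and $B_i$ be
the left and right parts of its components. By lemma \ref{lem:rank} there
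are $a_i\in A_i$ and $b_i\in B_i$ such that $\rho$ contains
$A_i\times\{b_i\}$ and $\{a_i\}\times B_i$.

Suppose that the first component is not complete. Choose
$\tau\ni(b_1,a_1)$ with $\rho'=\rho\tau\rho\in\sR$. Then
$r(\rho')=r(\rho'^{-1})=k$, so $\rho'$ has $k$ components. The elements of
$A_i$ have a common neighbor under $\rho'$. Thus the left parts of its
components are exactly the $A_i$, and likewise the right parts are the
$B_i$, in some order. If $A_i\times B_i\subseteq\rho$, all elements of
$A_i$ have the same neighbors under $\rho'$, so their component is again
complete. In addition, $A_1\times B_1\subseteq\rho'$. This contradicts the
choice of $\rho$.

Hence $\rho=\bigcup_iA_i\times B_i$. Take a span $\sigma$ with
$\rho(\sigma)\supseteq\rho$. Its relation also has $k$ components by lemma
\ref{lem:rank}, and so equals $\rho$.
\end{proof}

Fix such a span. Its translates are called \emph{gates}. A filling of a
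gate has \emph{label} $i$ if its pair of values belongs to
$A_i\times B_i$. The next lemma says that no filling of a span can alter
the correspondence between the labels at its two ends.

\begin{lem}\label{lem:rigid}
Let $\sigma$ be a span whose condition extends those of two gates $G,G'$,
and whose rectangle contains their rectangles as disjoint subsets. Suppose
that the ports of $\sigma$ are the left port of $G$ and the right port of
$G'$. Call a filling of $\sigma$ \emph{regular} if it restricts to
fillings of $G$ and $G'$. Then two regular fillings have the same label at
$G$ if and only if they have the same label at $G'$.
\end{lem}

\begin{proof}
Fix $a_i\in A_i$ and $b_i\in B_i$. Given a regular filling with labels
$i,j$, we can refill the two gates so that the outer values become
$a_i,b_j$. Only the interiors of the gates and the two outer windows are
changed. Thus $(a_i,b_j)\in\rho(\sigma)$.

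Every value at the left port is taken by a solution of the condition of
$\sigma$, and a solution restricts to a regular filling. Refilling only
$G'$ shows that $\{b_1,\ldots,b_k\}$ absorbs $\rho(\sigma)$. Symmetrically,
$\{a_1,\ldots,a_k\}$ absorbs its inverse. By lemma \ref{lem:rank}, each
$a_i$ is related to exactly one $b_j$, and each $b_j$ to exactly one
$a_i$.
\end{proof}

\section{Approximation by shifts of finite type}\label{sec:approx}

Fix a horizontal $S$-pattern $w$ containing every symbol. Choose $M$ at
least as large as the length of $w$, and such that the condition and
rectangle of some gate lie in the box $[0,M]\times[-M,M]$. Let
$N\geq100(M+g)$, and put $L=10^6N$. Eventually $N$ will be taken large,
with $M$ fixed.

\subsection{Bars}\label{sub:bars}

We first define an auxiliary SFT $\Omega$. A point of $\Omega$ designates
some sites as \emph{markers}, and assigns to each marker a triple
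$(\alpha,\beta,\delta)\in\{0,\ldots,L\}^3$. A marker at $(a,b)$ determines
the horizontal \emph{bar}
\[
[a-2L-\alpha,\;a+2L+\beta]\times\{b+\delta\}.
\]
There are two rules.
\begin{enumerate}
\item Distinct markers are more than $L$ apart, and every site is within
$L$ of a marker.
\item If distinct markers are within $100L$ of each other, the heights of
their bars differ by at least $N$, and each endpoint of one bar differs
from each endpoint of the other by at least $N$ in the first coordinate.
\end{enumerate}

At most $200^2$ markers lie within $100L$ of a given one, and each excludes
fewer than $4N$ values of each entry of its triple. Thus any partial
assignment of triples obeying (2) can be extended greedily. In particular
$\Omega$ is nonempty.

It is also SI, with gap $200L$. To glue $\omega$ on $U$ to $\omega'$ on
$V$, keep the markers of $\omega$ within $L$ of $U$ and those of $\omega'$
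within $L$ of $V$, along with their triples. Extend to a maximal set of
sites pairwise more than $L$ apart. This adds no marker in $U\cup V$. Then
assign the missing triples.

Counting markers and triples gives $h(\Omega)=O(L^{-2}\log L)$. By (1),
every site has a bar directly above it, and one directly below it, within
distance $4L$. Rule (2) applies to any two bars that come within $50L$ of
each other.

\subsection{Doors, rooms and cells}

Fix $\omega\in\Omega$. Consider an endpoint of a bar $b$, in column $e$,
and let $b^+,b^-$ be the first bars above and below it. By (2), both
$b^+$ and $b^-$ extend at least $N$ columns to either side of $e$, and no
bar other than $b$ comes between them at horizontal distance less than $N$
from $e$.

Let $I=[e,e+M]$ for a left endpoint, and $I=[e-M,e]$ for a right endpoint.
Place two gates with their boxes over $I$, one centered vertically between
$b$ and $b^+$, the other between $b$ and $b^-$. Round the midpoints down.
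Do this at every endpoint. Each gate \emph{joins} an upper bar to a lower
bar, and is said to lie \emph{below} the former and \emph{above} the
latter.

The \emph{door} of a gate is its rectangle, prolonged vertically as far as
the two bars. If the condition of the gate has domains $E\succ F$, its
\emph{upper tooth} is the part of $E\up$ up to the height of the upper
bar. Its \emph{lower tooth} is the part of $F\dn$ down to the height of
the lower bar. The \emph{cell} $Q(b)$ is the union of the bar $b$ with all
teeth ending on it. We record three geometric facts.

\smallskip
\emph{Separation.} The vertical strips over $I$, between $b^-$ and $b^+$,
belonging to distinct endpoints are at distance at least $N-2M$, by (2).
The box of a gate is more than $g$ away from every bar and every other
box, and the two teeth of a gate are more than $g$ apart. It follows that
distinct cells are more than $g$ apart. Also, a window is more than $g$
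away from every cell except the two that it touches.

\smallskip
\emph{Order.} If a cell meets a column, it does so in an interval
containing a site of its bar. Two such intervals, belonging to distinct
cells and lying in columns at most $g$ apart, are more than $g$ apart
vertically. They are therefore ordered in the same way as their bars.
Hence
\begin{equation}\label{eq:order}
Q(b)\succ Q(b')\quad\text{if $b\neq b'$ and $b$ is at least as high as
$b'$.}
\end{equation}

\smallskip
\emph{Rooms.} \emph{Trim} each bar by removing the two end pieces that
protrude beyond the doors at its endpoints. The trimmed bars and the doors,
regarded as subsets of $\mathbb{R}^2$, cut the rest of the plane into
rectangles. Indeed, as one moves horizontally, the trimmed bars immediately
above and below do not change before a door is reached. We call the
closures of these rectangles \emph{rooms}. Their side lengths lie between
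$N/2$ and $6L$.

The top and bottom of a room lie on trimmed bars. Each vertical side is
either a side of one door, or consists of sides of two stacked doors. In
the latter case the doors belong to an endpoint of a bar that points into
the room. A room thus has one or two gates on its left, and one or two on
its right. Each gate has one room on each side.

\smallskip
For every bar, choose an $S$-pattern on its cell which extends the upper
halves of the gates below it, the lower halves of the gates above it, and
a copy of $w$ in the middle of the bar. Such a pattern exists because the
prescribed pieces are more than $g$ apart. Make the choice in a
translation-invariant way, depending only on the bar and the positions of
these gates. The resulting \emph{cell patterns} are then determined
locally by $\omega$.

A \emph{realization} of $\omega$ is a point of $S$ extending all the cell
patterns. Realizations exist by separation. By lemma \ref{lem:exchange}, a
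realization restricts to a filling of every gate.

\subsection{Construction of the SFT $Z$}

The \emph{skeleton} of $\omega$ consists of the sites that are in the
interior of neither a room nor the rectangle of a gate. Each site of the
skeleton belongs to a cell or to a window. Let $Z\subseteq\Omega\times Y$
consist of the pairs $(\omega,y)$ such that
\begin{itemize}
\item $y$ agrees with the cell patterns on the skeleton outside the
windows;
\item the values of $y$ at both ports of every gate belong to $H$.
\end{itemize}
These are local requirements, so $Z$ is an SFT. It contains $(\omega,z)$
whenever $z$ is a realization of $\omega$. Let $\pi:Z\to Y$ be the
projection.

A \emph{labeling} of $\omega$ is a function $\xi$ from its gates to
$\{1,\ldots,k\}$. A \emph{$\xi$-filling} of a room is an admissible pattern
on the room which agrees with the cell patterns on its boundary outside
the windows, and whose window values lie in $B_{\xi(G)}$ for the gates $G$
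on its left, and in $A_{\xi(G)}$ for the gates $G$ on its right. We call
$\xi$ \emph{allowed} if every room has a $\xi$-filling.

Each point of $Z$ determines an allowed labeling. Conversely, any choice
of $\xi$-fillings of all the rooms extends to a point of $Z$. To see this,
fill each gate, which is possible by proposition \ref{pro:gate}, and use
the cell patterns on the rest of the doors. The result is admissible,
since every adjacent pair of sites lies in a room, in the rectangle of a
gate, or in the intersection of a door with a single cell.

\begin{lem}\label{lem:latin}
Two allowed labelings of $\omega$ cannot differ at exactly one of the
gates of a room.
\end{lem}

\begin{proof}
Suppose they do. Choose a gate $G$ on the left of the room and a gate $G'$
on its right, one of them being the gate where the labelings differ. Let
$R$ be the union of the room and its doors. This is a rectangle. Each gate
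of the room has an \emph{outer} window on the boundary of $R$. For each
gate other than $G,G'$, fix a value at its outer window that is consistent
with its label. This label is the same in the two labelings.

We define a condition with domains $E,F$. Put the cell of the top bar of
the room in $E$, and that of the bottom bar in $F$. If there are two gates
on the left, let $b$ be the bar between them. Add $Q(b)$ and the outer
window of the gate other than $G$ to $E$ if $G$ is the lower gate, and to
$F$ if $G$ is the upper gate. Do the same on the right, using $G'$ and the
intermediate bar $b'$, if there is one. On these sets use the cell
patterns and the values just fixed.

When both $b$ and $b'$ are present, the horizontal projections of their
cells are more than $g$ apart. Together with \eqref{eq:order}, this gives
$E\succ F$. The upper half is an $S$-pattern: start with the top cell and
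attach the at most two other cells one at a time, prescribing the value at
the connecting window by lemma \ref{lem:exchange}. The same argument
applies to the lower half.

This condition, the rectangle $R$, and the outer ports of $G,G'$ form a
span as in lemma \ref{lem:rigid}. For either labeling, take a filling of
the room and then fill its doors, using the fixed outer values at the
gates other than $G,G'$. We obtain two regular fillings whose labels agree
at exactly one of $G,G'$. This contradicts lemma \ref{lem:rigid}.
\end{proof}

\subsection{From local rules to points of $S$}

The following is the main step. Although the definition of an allowed
labeling involves only admissible patterns on individual rooms, all such
labelings come from $S$.

\begin{prop}\label{pro:realize}
Every allowed labeling of $\omega$ is the labeling of a realization of
$\omega$.
\end{prop}

\begin{proof}
Let $\xi$ be allowed. Suppose first that each bar \emph{selects} at most
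one gate below it. We claim that some realization agrees with $\xi$ at all
selected gates.

Take finitely many bars and process them in order of increasing height. At
the step for $b$, form a condition as follows. Its upper half is the cell
pattern on $Q(b)$. Its lower half is the previously constructed point of
$S$, restricted to the earlier cells and to the windows of gates joining
two earlier bars. This is a condition by \eqref{eq:order}, since each such
window lies directly below a site of an earlier cell. If the gate selected
by $b$ joins it to an earlier bar, lemma \ref{lem:exchange} gives a
solution with the required label there. Otherwise take any solution. The
labels obtained at earlier steps are preserved. Exhausting the bars and
using compactness proves the claim.

Now fix a vertical line $\ell$ whose first coordinate is a half-integer,
and make the following selections.
\begin{itemize}
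\item If a trimmed bar crosses $\ell$, consider the door or room
immediately below the crossing. In the first case the bar selects the gate
of that door. In the second it selects the top gate on the right of that
room.
\item If a trimmed bar lies to the right of $\ell$, it selects the lower
gate at its left endpoint.
\end{itemize}
Let $\xi'$ be the labeling of a realization given by the claim. We show
that $\xi'(G)=\xi(G)$ for every gate $G$ whose door is not entirely to the
left of $\ell$. The proof is by induction on the column of the left side
of the door; these columns are bounded below.

If the door crosses $\ell$, then $G$ is selected. Otherwise consider the
room to its left. If $G$ is the lower of two gates on the right of this
room, it is selected by the bar between them. We may therefore assume that
$G$ is the top gate on the right. If the room crosses $\ell$, then $G$ is
again selected. If it does not, the induction hypothesis applies to the
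gates on its left, and the other gate on its right, if any, is selected.
Lemma \ref{lem:latin} now gives $\xi'(G)=\xi(G)$.

Let $\ell$ move to the left, and take a limit point of these realizations.
\end{proof}

\begin{lem}\label{lem:glue}
Let $U,V\subseteq\Z^2$ be at distance greater than $100L$, with either
possibly empty. Let $\omega,\omega',\omega''\in\Omega$ be such that
$\omega''=\omega$ within $100L$ of $U$, and $\omega''=\omega'$ within
$100L$ of $V$. Let $\xi,\xi'$ be allowed labelings of $\omega,\omega'$.
Then $\omega''$ has an allowed labeling that agrees with $\xi$ at the
gates whose doors meet $U$, and with $\xi'$ at those whose doors meet $V$.
\end{lem}

\begin{proof}
Realize $\xi,\xi'$ by points $z,z'\in S$, using proposition
\ref{pro:realize}. The bars within $4L$ of $U$ have the same cells and
cell patterns in $\omega$ and $\omega''$. Let $P$ be the union of these
cells and of the windows of gates joining two of these bars. Define $P'$
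similarly near $V$.

The sets $P$, $P'$ and the remaining individual cells of $\omega''$ are
pairwise more than $g$ apart. So some point of $S$ extends $z|_P$,
$z'|_{P'}$ and all the remaining cell patterns. It is a realization of
$\omega''$, and its labeling is as required.
\end{proof}

\begin{prop}\label{pro:SI}
The SFT $Z$ is strongly irreducible.
\end{prop}

\begin{proof}
Let $(\omega,y),(\omega',y')\in Z$, and let $U,V$ be more than $1000L$
apart. Choose $\omega''\in\Omega$ agreeing with $\omega$ within $120L$ of
$U$ and with $\omega'$ within $120L$ of $V$. Apply lemma \ref{lem:glue} to
the $20L$-neighborhoods of $U,V$ and the labelings of the two given
points. Call the resulting labeling $\xi''$.

Fill the rooms that come within $10L$ of $U$ using $y$, and those that
come within $10L$ of $V$ using $y'$. These are $\xi''$-fillings. Choose
$\xi''$-fillings of the other rooms arbitrarily. Fill a gate using $y$ if
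both adjacent rooms were filled using $y$, and likewise for $y'$. Complete
the remaining gates arbitrarily. The resulting point of $Z$ agrees with
$(\omega,y)$ on $U$ and with $(\omega',y')$ on $V$.
\end{proof}

\subsection{Proofs of the approximation theorems}

The \emph{core} of a room consists of its sites at distance greater than
$g$ from its boundary. Rooms have sides of length at least $N/2$, and
doors have width at most $M$ and border rooms. The sites outside the cores
therefore have density
\begin{equation}\label{eq:density}
O\bigl((M+g)/N\bigr)
\end{equation}
in large squares, uniformly in $\omega$. By strong irreducibility of $S$,
a realization can be changed in the interiors of the rooms so as to agree
on the cores with any given point of $S$. Together with $\omega$, the new
configuration still forms a point of $Z$, with the same labeling.

\begin{proof}[Proof of theorem \ref{thm:symbolic}]
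Make the reduction of section \ref{sub:conventions}, with $r\geq n$ large
enough that $h(Y)<h(S)+\varepsilon/2$. By proposition \ref{pro:SI}, $Z$ is
an SI SFT. The copies of $w$ lie in the skeleton, so every symbol occurs
in $\pi(Z)$. After undoing the recoding, this says that $\pi(Z)$ and $S$
have the same $r\times r$ patterns.

The freedom on the cores and \eqref{eq:density} give
\[
h(\pi(Z))\geq h(S)-O\bigl((M+g)/N\bigr)\log|\Sigma| .
\]
On the other hand, $h(\pi(Z))\leq h(Z)\leq h(Y)+h(\Omega)$. Taking $N$
large gives the required inequalities.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:actions}]
Let $\varphi\in\sH(2)$ be SI. Let $\beta$ be a clopen partition of $K$
into sets of small diameter, and put
$\alpha=\beta\vee\varphi^{-e_1}\beta\vee\varphi^{-e_2}\beta$. Let $S$ be
the coding of $\varphi$ by $\alpha$, and let $Y$ be the SFT defined by the
adjacent pairs occurring in $S$. Take $Z$ and $\pi$ from theorem
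\ref{thm:symbolic}, with $n=1$. Replacing $Z$ by its product with the full
$2$-shift, we may assume that it is a Cantor set.

Choose a homeomorphism $Z\to K$ which, for each atom $a$ of $\alpha$,
takes $\{z:\pi(z)_0=a\}$ onto $a$. Use it to transport the shift to an
action $\psi$ on $K$. If $x\in a$ and $\psi^{e_i}x\in a'$, then
$\varphi^{e_i}a$ meets $a'$. Since $\varphi^{e_i}a$ and $a'$ each lie in a
single atom of $\beta$, the points $\varphi^{e_i}x$ and $\psi^{e_i}x$ lie
in the same atom. Thus $\psi\to\varphi$ as the mesh of $\beta$ tends to
zero.
\end{proof}

\section{Finitely dependent processes}\label{sec:FD}

We keep the notation of the preceding section. To prove theorem
\ref{thm:FD} we need a natural way to choose an allowed labeling at
random.

Fix $\omega$. Contracting each trimmed bar to a vertex, and regarding each
door as an edge, gives a locally finite plane multigraph. Its edges are
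the gates. Its faces are the rooms, each bounded by a cycle of length at
most four.

\subsection{Local changes of a labeling}

\begin{lem}\label{lem:gauge}
Let $\xi$ be allowed, let $G$ be a gate incident to a bar $b$, and let
$1\leq i\leq k$. There is an allowed labeling with label $i$ at $G$ that
agrees with $\xi$ at every gate not incident to $b$.
\end{lem}

\begin{proof}
We assume that $G$ lies below $b$; the other case is symmetric. Let $z$
realize $\xi$. Call a bar other than $b$ \emph{high} if it is at least as
high as $b$, and \emph{low} otherwise. Let $U$ be the union of the sets
$Q(b')\up$ over high bars, and $V$ the union of the sets $Q(b')\dn$ over
low bars. Choose a gate $G_0$ joining a high bar to a low bar. Such gates
exist, because a horizontal line half a unit below $b$ crosses infinitely
many doors.

We apply lemma \ref{lem:exchange} twice, using \eqref{eq:order} each time.
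First, the restrictions of $z$ to $U\cup Q(b)\up$ and to $V$ have a
solution $z_1$ with label $i$ at $G$. Next, the restrictions of $z_1$ to
$U$ and to $V\cup Q(b)\dn$ have a solution $z_2$ with label $\xi(G_0)$ at
$G_0$. Then $z_2$ is a realization, it has label $i$ at $G$, and it agrees
with $z$ on $U\cup V$. In particular, it has the same labels as $z$ at
gates joining two high bars or two low bars.

Let $G_1\neq G_0$ be another gate joining a high bar to a low bar. The
doors of $G_0,G_1$ cross the same horizontal line, so they occupy disjoint
sets of columns. Complete the union of their conditions to a span, using
$z$ and the two outer ports. The set $U$ contains all sufficiently high
rows and $V$ all sufficiently low rows. We can therefore arrange that the
completed condition is supported in $U\cup V$. Both $z$ and $z_2$ then
restrict to regular fillings. Their labels agree at $G_0$, so by lemma
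\ref{lem:rigid} they agree at $G_1$.
\end{proof}

\begin{lem}\label{lem:cycle}
Two allowed labelings cannot differ at exactly one edge of a cycle.
\end{lem}

\begin{proof}
Suppose that $\xi,\xi'$ differ on a cycle $C$ only at $G$. Extend the path
$C\setminus\{G\}$ to a spanning tree $T$ of the finite plane graph on and
inside $C$. Process the vertices strictly inside $C$ in order of their
distance from $C$ in $T$. At each, use lemma \ref{lem:gauge} to make
$\xi'$ agree with $\xi$ on the tree edge leading toward $C$. This changes
neither the labels on $C$ nor those on tree edges already treated. We may
thus assume that the two labelings agree on $T$.

The duals of the edges outside $T$ form a tree. The edges of our finite
graph on which the labelings differ therefore give a nonempty forest in
the dual graph. This forest has at least two leaves, so one of them is a
bounded face. That face is a room contradicting lemma \ref{lem:latin}.
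\end{proof}

For a finite set $W$ of gates, let $\Lambda_\omega(W)$ be the set of
restrictions to $W$ of allowed labelings.

\begin{lem}\label{lem:uniform}
The uniform measures on the sets $\Lambda_\omega(W)$ are consistent under
restriction.
\end{lem}

\begin{proof}
It is enough to show, for $G\notin W$, that all elements of
$\Lambda_\omega(W)$ have equally many extensions to
$\Lambda_\omega(W\cup\{G\})$. If a path in $W$ joins the endpoints of $G$,
there is exactly one extension, by lemma \ref{lem:cycle}.

Otherwise there are exactly $k$. Let $b$ be an endpoint of $G$, and choose
a spanning tree, rooted at $b$, of its component in the graph with edge
set $W$. Starting from any allowed labeling, apply lemma \ref{lem:gauge}
at $b$ to give $G$ a prescribed label. Then apply it at the other vertices
of the tree, parents before children, to restore the labels of the tree
edges. These later changes do not affect $G$. By lemma \ref{lem:cycle},
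the other edges of $W$ in this component also have their original labels.
The remaining edges of $W$ were never changed.
\end{proof}

Let $\nu_\omega$ be the resulting probability measure on allowed
labelings. The assignment $\omega\mapsto\nu_\omega$ commutes with
translations. By lemma \ref{lem:glue} with $V=\emptyset$, the set
$\Lambda_\omega(W)$ depends only on $\omega$ within a bounded distance of
$W$. By the same lemma with $\omega=\omega'=\omega''$, we have
\[
\Lambda_\omega(W\cup W')=\Lambda_\omega(W)\times\Lambda_\omega(W')
\]
whenever the doors of $W$ and $W'$ are more than $100L$ apart. Under
$\nu_\omega$, then, distant sets of labels are independent, and their laws
are determined locally by $\omega$.

\subsection{Construction of the process}

We use the following theorem of Holroyd and Liggett \cite{HL}: \emph{for
every $d$ and $m$ there is a stationary finitely dependent coloring of
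$\Z^d$ by finitely many colors in which distinct sites within distance $m$
have different colors.}

Take $d=2$ and $m=100L$. Go through the colors in order, declaring a site
to be a marker if no earlier marker is within $L$ of it. Go through the
colors again, assigning to each marker the least triple compatible with
the earlier choices, as in section \ref{sub:bars}. This gives a random
$\omega\in\Omega$. It is a finite-range function of the coloring, so it is
stationary and finitely dependent.

\begin{proof}[Proof of theorem \ref{thm:FD}]
Theorem \ref{thm:symbolic} gives (1)$\Rightarrow$(2), and the converse
holds because strong irreducibility passes to factors. If (3) holds, then
any two patterns of positive probability on sufficiently distant finite
sets occur together with positive probability. The support of the measure
is therefore SI, which gives (1).

Suppose now that $S\subseteq Y$ is SI, and let $\mu$ be an invariant
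probability measure on $S$. Make the reduction of section
\ref{sub:conventions}. Choose $\omega$ as above and, given $\omega$,
choose $\xi$ with law $\nu_\omega$. For each room, independently of $\xi$
and of the other rooms, sample a pattern on its core from the
corresponding marginal of $\mu$.

Each room has a $\xi$-filling with the sampled core pattern. Indeed, we
may realize $\xi$ by proposition \ref{pro:realize}, and then replace the
core using strong irreducibility. Choose such a filling by a fixed
translation-invariant rule, depending only on the room, its boundary data,
its labels and its core pattern. Fill each gate by a fixed rule depending
on its two window values. We obtain a stationary random point $y\in Y$.

The restriction of $y$ to a finite set is determined by $\omega$, the
labels and the sampled cores within a bounded distance of that set. For
two sufficiently distant sets, the two restrictions are conditionally
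independent given $\omega$, and each conditional law depends only on
$\omega$ near the corresponding set. Since $\omega$ is finitely dependent,
so is $y$. This proves (3).

Finally, fix $n$. By stationarity and the estimate leading to
\eqref{eq:density}, a given $n\times n$ square lies in a single core with
probability $1-O((M+g+n)/N)$. Conditioned on this event, the law of $y$ on
the square is exactly the marginal of $\mu$. Hence the law of $y$
converges to $\mu$ as $N\to\infty$.
\end{proof}

\section{Two problems}\label{sec:problems}

Both extremal choices in section \ref{sec:gates} use the finiteness of
$\Sigma^D$. In higher dimensions the cross-section of a seam is unbounded,
and we have no substitute for a gate. The rest of Hochman's question
remains open.

\begin{problem*}
For $d\geq3$, is every strongly irreducible action in $\sH(d)$ a limit of
strongly irreducible SFTs?
\end{problem*}

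The SFT in theorem \ref{thm:symbolic} carries extra symbols describing the
bars. This is harmless in $\sH(2)$, but it matters in the space of
subshifts over a fixed alphabet, where our approximants are only factors
of SI SFTs.

\begin{problem*}
Are the SI SFTs in $\Sigma^{\Z^2}$ dense, in the Hausdorff metric, among
the SI subshifts of $\Sigma^{\Z^2}$?
\end{problem*}

We have not addressed the other problem posed in \cite{H12}, on
approximating minimal effective systems by minimal SFTs.

\end{document}
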